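\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Av}{\mathrm{Av}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\fS}{\mathfrak{S}}

\title[The spectrum of the motivic TQFT for $\GL_n$]{Motivic Harish-Chandra theory and the spectrum of the TQFT for $\GL_n$-representation varieties}
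\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Virtual classes of representation varieties of surface groups are computed by a lax monoidal TQFT whose state space is the Grothendieck ring of varieties over the group. We determine the spectrum of this TQFT for $\GL_n$, for every $n$ and over every field. Once the Lefschetz class is inverted, the genus operator is annihilated on the whole state space by an explicit polynomial built from Green's hook polynomials. The core submodule is finitely generated, also in the presence of marked points of Jordan type. More generally, every convolution identity between the commutator map and split conjugacy classes that holds over finite fields lifts to the Grothendieck ring, up to an error that is both nilpotent and torsion. The proofs develop Harish-Chandra series and Whittaker models for varieties over $\GL_n$.
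\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a linear algebraic group over a field $k$, let $\Sigma_g$ be the closed orientable surface of genus $g$, and attach conjugacy classes $C_1,\dots,C_s\subseteq G$ to $s$ marked points of $\Sigma_g$. The associated representation variety is the set of solutions of
\[
[A_1,B_1]\cdots[A_g,B_g]\,X_1\cdots X_s=1,\qquad A_i,B_i\in G,\quad X_j\in C_j .
\]

Over a finite field $\FF$, these solutions are governed by one element of the group algebra of $G(\FF)$, the sum of all commutators. Frobenius showed that it acts on an irreducible representation $\pi$ by the scalar $(|G(\FF)|/\dim\pi)^2$, and for $\GL_n$ these scalars are known from the work of Green \cite{Green}. This is the basis of the arithmetic method of \cite{HRV,HLRV}.

The geometric counterpart is the lax monoidal Topological Quantum Field Theory (TQFT) of Gonz\'alez-Prieto, Logares and Mu\~noz \cite{GLM}, which Gonz\'alez-Prieto \cite{GP} promoted from Hodge structures to the Grothendieck ring of varieties. Its state space is the Grothendieck group of varieties over $G$, an algebra under convolution. Adding a handle amounts to multiplying by the class of the commutator map,
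\[
h=\bigl[\,G\times G\to G,\ (a,b)\mapsto aba^{-1}b^{-1}\,\bigr].
\]

The state space has infinite rank. The TQFT is therefore effective only if the states produced by surfaces with one boundary circle span a finitely generated module, called the core submodule. This finiteness was proposed as a general expectation, in the Hodge-theoretic setting, at the end of \cite{GLM}. It has been studied group by group through explicit stratifications: see \cite{GP} for $\SL_2$ with marked points of Jordan type, and \cite{HV,Vogel} for triangular matrices of size at most $5$. Gonz\'alez-Prieto, Hablicsek and Vogel \cite{GHV} compared the geometric and the arithmetic TQFTs by counting points. They showed that, \emph{if} the core submodule is finitely generated, then the eigenvalues of the genus operator determine the character degrees of $G(\FF)$. To our knowledge, the literature does not establish this hypothesis for any reductive group of semisimple rank greater than one.

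Counting points forgets a great deal, so information passes easily from geometry to arithmetic but not back. In this paper we go back, for $G=\GL_n$ and all $n$. Let $q=[\Aff^1]$, and let $\cK(G)$ be the convolution algebra of varieties over $G$ with $q$ inverted. A \emph{type} of size $n$ is a finite multiset $\tau$ of pairs $(m,\lambda)$, with $m\geq1$ and $\lambda$ a non-empty partition, such that $\sum m|\lambda|=n$. Its \emph{hook polynomial} is
\[
H_\tau(q)=q^{\binom n2}\prod_{(m,\lambda)\in\tau}\Bigl(q^{-m\sum_i(i-1)\lambda_i}\prod_{\square\in\lambda}\bigl(q^{m\cdot\mathrm{hook}(\square)}-1\bigr)\Bigr).
\]
Our main result is the following (Theorem \ref{thm:main}).

\begin{theorem*}
For every field $k$ and every $n\geq 1$, the commutator map of $\GL_n$ satisfies
\[
\prod_{\tau}\bigl(h-H_\tau(q)^2\bigr)=0\qquad\text{in }\cK(\GL_n),
\]
where $\tau$ runs over the types of size $n$.
\end{theorem*}

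For $n=2$ the four hook polynomials are $q(q-1)(q^2-1)$, $(q-1)(q^2-1)$, $q(q-1)^2$ and $q(q^2-1)$. The theorem is an identity of varieties over $G$. It therefore holds in the fibre over every matrix, with entries in any extension field, and it can be multiplied by an arbitrary variety over $G$. As a consequence, the genus operator is diagonalizable over $\QQ(q)$ on the entire state space. Moreover, one linear recurrence in the genus holds for all boundary conditions, including those whose classes are not polynomials in $q$. There are analogous statements for $\PGL_n$ and for non-orientable surfaces (Corollary \ref{cor:main}).

The method also treats marked points. Call a conjugacy class \emph{split} if its eigenvalues lie in $k$. The next statement collects Theorems \ref{thm:lift}, \ref{thm:core} and \ref{thm:frob}.

\begin{theorem*}
Let $G=\GL_n$.
\begin{enumerate}
\item Let $x\in\cK(G)$ be a polynomial, over $\ZZ[q^{\pm1}]$, in $h$ and split conjugacy classes. If $x$ vanishes over finite fields, then $x^n=0$ and $\Delta_n(q)\,x=0$, where $\Delta_n\in\ZZ[q]$ is non-zero and depends only on $n$.
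\item For any finite collection of split classes whose eigenvalues are roots of unity, the core submodule is finitely generated over $K_0(\mathbf{Var}_k)[q^{-1}]$.
\item For a finite group $\Gamma$ with $-1\in\Gamma\subseteq k^*$, the element $h$ and the classes with eigenvalues in $\Gamma$ generate a semisimple Frobenius algebra over $\QQ(q)$, and hence a monoidal TQFT.
\end{enumerate}
\end{theorem*}

The obstacle is that the Grothendieck ring offers no irreducible representations, no Schur lemma and no positivity. Section \ref{sec:group} sets up a calculus in which the statements of representation theory can be replaced by changes of variables. In Section \ref{sec:cusp} we prove that $h$ acts as a scalar on cuspidal elements. This is the motivic form of the fact that all cuspidal representations of $\GL_m(\FF)$ have the same dimension. Section \ref{sec:hecke} shows that on each Harish-Chandra series the TQFT acts through explicit elements of a Hecke algebra. These elements stay linearly independent over large finite fields, and in Section \ref{sec:main} we use this to lift identities.

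The closest geometric results are the cell decompositions of Mellit \cite{Mellit}, refined by Su \cite{Su} and extended to reductive groups by de Amorin \cite{deAmorin}. They require a regular semisimple marked point, which confines the computation to the principal series (Remark \ref{rmk:mellit}). Varieties with exponentials come from \cite{CL,HK,CLL}, and Wyss \cite{Wyss} used them to lift point counts of quiver varieties. The arguments that we adapt from finite groups are the commutativity trick of Gelfand and Graev \cite{GG}, S.~Gelfand's restriction of cuspidal representations to the mirabolic subgroup \cite{Gelfand}, and the Hecke algebra computations of \cite{HL,Howe}. For the Borel subgroup, the algebra of Section \ref{sec:hecke} is a variant of the algebra of braids and ties \cite{AJ}.

Several questions are not settled here. The proof uses that the mirabolic subgroup acts transitively on Whittaker data, and we claim nothing for $\SL_n$ or for other root systems. We also do not know whether the inversion of $q$, or the factor $\Delta_n$, can be avoided.

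\section{Motivic group algebras}\label{sec:group}

Throughout, $k$ is an arbitrary field and $K$ denotes an arbitrary extension of $k$. A variety is a separated scheme of finite type, and $\Lambda=\ZZ[q^{\pm1}]$.

\subsection{Grothendieck rings and integrals}

For a variety $X$, put $\cK(X)=K_0(\mathbf{Var}/X)[q^{-1}]$. Let $\cE(X)$ be the analogous group with exponentials, again with $q$ inverted. Its generators are pairs $[Y,f]$, with $Y$ a variety over $X$ and $f:Y\to\Aff^1$. They are subject to the scissor relations and to $[Y\times\Aff^1,\mathrm{pr}_2]=0$. Products of pairs add the functions. We write $\psi(c)=[\operatorname{Spec}K,c]$ for $c\in K$, so that $\psi(c+c')=\psi(c)\psi(c')$, and we write push-forwards as integrals.

We need three facts from \cite[\S1.1]{CLL}, whose proofs are unaffected by inverting $q$.
\begin{itemize}
\item[(E1)] The map $\cK(X)\to\cE(X)$, $[Y]\mapsto[Y,0]$, is injective.
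\item[(E2)] An element of $\cK(X)$ or $\cE(X)$ is zero if its pull-back to every $K$-point of $X$ is zero, for all $K$.
\item[(E3)] For a linear form $\xi$ on $K^d$, the integral $\int_{\Aff^d}\psi(\xi v)\,dv$ is $q^d$ if $\xi=0$, and is $0$ otherwise.
\end{itemize}
By (E2), if all fibres of $f:X\to Y$ have the same class $c\in\Lambda$, then $\int_X\varphi\circ f=c\int_Y\varphi$.

If $G$ is an algebraic group, push-forward along multiplication makes $\cE(G)$ an associative algebra, with subalgebra $\cK(G)$. All products in $\cE(G)$ below are convolutions. A point $g\in G(K)$ defines an element of $\cE(G_K)$, also denoted $g$. Every element of $\cE(G)$ is a $\Lambda$-linear combination of integrals $\int_Y\psi(f(y))\,g(y)\,dy$.

By (E2), two families of elements of $\cE(G)$ parametrized by a variety $Y$ have the same integral if they agree at every $K$-point of $Y$. Thus we may compute as in the group algebra of a finite group, provided that all sums are indexed by varieties and that identities between integrands are checked over every $K$. All our hypotheses are stable under field extension.

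We call $z\in\cE(G)$ \emph{invariant} if $gzg^{-1}=z$ for all $K$ and all $g\in G(K)$. Invariant elements form a central subalgebra. Examples are
\[
h=\iint_{G^2}aba^{-1}b^{-1},\qquad c_C=\int_Cg\,dg,\qquad \Av(x)=\int_Ggxg^{-1}\,dg,
\]
where $C$ is a conjugacy class and $x\in\cE(G)$.

\begin{lem}\label{lem:slide}
For $x_0,\dots,x_4\in\cE(G)$,
\[
\iint_{G^2}x_0\,a\,x_1\,b\,x_2\,a^{-1}x_3\,b^{-1}x_4\;da\,db=h\,x_0x_3x_2x_1x_4 .
\]
In particular, for an idempotent $e\in\cE(G)$,
\begin{equation}\label{eq:corner}
he=\iint_{G^2}(eae)(ebe)(ea^{-1}e)(eb^{-1}e)\;da\,db .
\end{equation}
\end{lem}

\begin{proof}
We may assume that the $x_i$ are points of $G$. The successive substitutions $b\mapsto x_1^{-1}b$, $a\mapsto ax_2$, $b\mapsto x_2^{-1}b$, $a\mapsto x_3a$ turn the integrand into $x_0x_3\,aba^{-1}b^{-1}\,x_2x_1x_4$. Now use that $h$ is central.
\end{proof}

\subsection{The standard TQFT}\label{sec:tqft}

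With $q$ inverted, the TQFT $Z$ of \cite[\S4.1]{GP} assigns $\cK(G)$ to the pointed circle. The two discs give the unit $1\in\cK(G)$ and the map $\varepsilon:\cK(G)\to\cK(\mathrm{pt})$ that takes the fibre over the identity. The genus tube $L$ and the tube $L_C$ with a marked point act by
\[
Z(L)(x)=h\,\Av(x),\qquad Z(L_C)(x)=c_C\,\Av(x).
\]
Their images are invariant, and on invariant elements they are multiplication by $[G]h$ and $[G]c_C$. Given a collection of classes $C$, the \emph{core submodule} is the smallest $\cK(\mathrm{pt})$-submodule that contains $1$ and is stable under these operators. It is the $\cK(\mathrm{pt})$-algebra generated by $[G]h$ and the $[G]c_C$.

From now on $G=\GL_n$. We fix a subgroup $\Gamma\subseteq k^*$ containing $-1$. We denote by $\cC_\Gamma\subseteq\cK(G)$ the commutative $\Lambda$-algebra generated by $h$ and by the $c_C$, for all classes $C$ with eigenvalues in $\Gamma$.

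\subsection{Counting points}\label{sec:count}

An element $x\in\cK(G)$ has a model over a finitely generated subring $S\subseteq k$, and two models agree after enlarging $S$. For a homomorphism $S\to\FF$ to a finite field, counting points in the fibres gives an element $x_\FF\in\QQ[G(\FF)]$. This is compatible with sums and products.

We say that a property holds \emph{for large $\FF$} if, for some $S$, it holds for all $S\to\FF$ with $|\FF|$ large enough. For every $S$ there are such homomorphisms with $|\FF|$ arbitrarily large. Finitely many distinct elements of $\Gamma$ have distinct images in $\FF^*$ for large $\FF$.

The \emph{support} of a type $\tau$ is the partition of $n$ that has $|\lambda|$ parts equal to $m$ for each $(m,\lambda)\in\tau$. Its number of parts, $\ell(\tau)=\sum|\lambda|$, is the \emph{level} of $\tau$. The polynomial $H_\tau$ vanishes at $q=1$ to order exactly $\ell(\tau)$, so
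\begin{equation}\label{eq:distinct}
H_\tau^2\neq H_{\tau'}^2\quad\text{if }\ell(\tau)\neq\ell(\tau').
\end{equation}

We use Green's classification in the following form \cite{Green}, \cite[Ch.~IV]{Macdonald}, \cite{Zelevinsky}. The cuspidal representations of $\GL_m(\FF)$ correspond to the Galois orbits of size $m$ of multiplicative characters of the degree $m$ extension of $\FF$. They have dimension $\prod_{0<i<m}(|\FF|^i-1)$, and the central character is obtained by restriction to $\FF^*$. An irreducible representation $\pi$ of $G(\FF)$ corresponds to a set of distinct cuspidal representations, each labelled by a non-empty partition, and so has a type $\tau$. The representations with a given support $\mu$ are exactly the constituents of those parabolically induced from cuspidal representations of a Levi subgroup with block sizes $\mu$, taken in any fixed order. Finally, $|G(\FF)|/\dim\pi=H_\tau(|\FF|)$. Hence $h_\FF$ acts on $\pi$ by $H_\tau(|\FF|)^2$.

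\section{Cuspidal elements}\label{sec:cusp}

\subsection{Parabolic idempotents}

If $V\subseteq G$ is a unipotent subgroup generated by root subgroups, put $e_V=q^{-\dim V}\int_Vv\,dv$. Then $ve_V=e_Vv=e_V$ for $v\in V(K)$, so $e_V$ is idempotent. If $V=V_1V_2$ for two such subgroups, one of them normal in $V$, then $e_V=e_{V_1}e_{V_2}$. Indeed, the fibres of $V_1\times V_2\to V$ are copies of the affine space $V_1\cap V_2$.

An ordered partition $I=(I_1,\dots,I_r)$ of the set $\{1,\dots,n\}$ defines a parabolic subgroup $P_I=M_IN_I$. Here $M_I$ is block diagonal, and $N_I$ has its free entries in the positions $I_i\times I_j$ with $i<j$. We write $e_I=e_{N_I}$. A composition $\mu=(m_1,\dots,m_r)$ of $n$ is identified with the partition into consecutive intervals of these lengths.

Let $IJ$ be the partition into the non-empty sets $I_i\cap J_j$, ordered lexicographically. Since $N_{IJ}=N_I\rtimes(M_I\cap N_J)$, we have
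\begin{equation}\label{eq:tits}
e_{IJ}=e_I\,e_{M_I\cap N_J},\qquad e_Ie_J=e_{IJ}\,e_J,\qquad e_Je_I=e_J\,e_{IJ}.
\end{equation}

\begin{defn}
An element $z\in\cE(G)$ has \emph{level $\leq r$} if it is invariant and $e_\nu z=0$ for every composition $\nu$ with more than $r$ parts.
\end{defn}

By conjugation, this gives $e_Iz=0$ for every $I$ with more than $r$ blocks. Every invariant element has level $\leq n$. Since $e_{(n)}=1$, only $0$ has level $\leq0$.

\subsection{The commutator map on cuspidal elements}

Consider $\GL_m$ as a diagonal block of $G$, so that $\cE(\GL_m)$ acts on $\cE(G)$ by left multiplication. We call $y\in\cE(G)$ \emph{cuspidal for $\GL_m$} if $e_{(j,m-j)}\,g\,y=0$ for all $0<j<m$, all $K$ and all $g\in\GL_m(K)$. Let $h_m$ be the class of the commutator map of $\GL_m$, and put $H_m=q^{\binom m2}(q^m-1)$.

\begin{prop}\label{prop:cusp}
If $y$ is cuspidal for $\GL_m$, then $h_my=H_m^2\,y$.
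\end{prop}

\begin{proof}
We work in $\cE(\GL_m)$. Write $a\equiv b$ if $a-b$ kills all cuspidal elements, over all extension fields. Cuspidal elements are stable under $\cE(\GL_m)$, so $\equiv$ is compatible with products. By (E2) it is compatible with integration.

Let $U$ be the upper unitriangular group and let $\theta(u)=\sum_iu_{i,i+1}$. Put
\[
e=q^{-\dim U}\int_U\psi(-\theta(u))\,u\,du .
\]
Then $ue=eu=\psi(\theta(u))e$ for $u\in U(K)$, and $e^2=e$.

\emph{Step 1: averages of $e$.} View $\GL_j$ as the upper left block. Let $Q_j\subseteq\GL_j$ be the mirabolic subgroup, formed by the matrices with last row $\xi_0=(0,\dots,0,1)$. Let $U_j\subseteq U$ consist of the matrices whose upper left $j\times j$ block is the identity, and define $e_j$ like $e$, with $U_j$ in place of $U$. Thus $e_1=e$ and $e_m=1$. The group $Q_j$ normalizes $U_j$ and preserves $\theta|_{U_j}$, so it commutes with $e_j$. We claim that
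\begin{equation}\label{eq:mirabolic}
\int_{Q_j}geg^{-1}\,dg\equiv q^{\binom j2}e_j\qquad(1\leq j\leq m).
\end{equation}
This is trivial for $j=1$. Assume it for some $j<m$.

Write $Q_{j+1}=V\rtimes\GL_j$, where $V\cong\Aff^j$ is the group of column vectors. For a row vector $\xi$, put $f_\xi=q^{-j}\int_V\psi(-\xi v)\,v\,dv$. Then $e_j=f_{\xi_0}e_{j+1}$, and $gf_\xi g^{-1}=f_{\xi g^{-1}}$ for $g\in\GL_j(K)$. By (E3), $\int_{\Aff^j}f_\xi\,d\xi=1$.

The element $f_0e_{j+1}$ is the idempotent attached to the homomorphism $u\mapsto\sum_{i>j}u_{i,i+1}$ of $U_j$. This homomorphism vanishes on $N_{(j,m-j)}\subseteq U_j$. Hence $f_0e_{j+1}=e_{(j,m-j)}f_0e_{j+1}\equiv0$.

The map $\GL_j\to\Aff^j\setminus\{0\}$, $g\mapsto\xi_0g^{-1}$, is surjective on $K$-points, and its fibres are the cosets $gQ_j$. Integrating first along the fibres, we get
\[
\int_{\GL_j}geg^{-1}\,dg\equiv q^{\binom j2}\int_{\xi\neq0}f_\xi e_{j+1}\,d\xi=q^{\binom j2}(1-f_0)e_{j+1}\equiv q^{\binom j2}e_{j+1}.
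\]
Since $V$ commutes with $e_{j+1}$, a further integration over $V$ multiplies this by $q^j$. This proves \eqref{eq:mirabolic}. Taking $j=m$, and using the same fibration for $\GL_m$, we obtain
\begin{equation}\label{eq:average}
\int_{Q_m}geg^{-1}\,dg\equiv q^{\binom m2},\qquad \int_{\GL_m}geg^{-1}\,dg\equiv H_m .
\end{equation}

\emph{Step 2: the algebra $e\,\cE(\GL_m)\,e$ is commutative.} Let $\iota$ be the reflection of matrices in the antidiagonal. It is an anti-automorphism that preserves $U$ and $\theta$, so $\iota(e)=e$. It suffices to show that $\iota$ is the identity on this algebra. By (E2) and the Bruhat decomposition over $K$, we need only check that $\iota(ewe)=ewe$ for a monomial matrix $w\in\GL_m(K)$.

Say that $w$ sends the $i$-th basis vector to $a_i$ times the $w(i)$-th one. Suppose that $w(i)<w(i+1)$, and let $u(t)$ be the root subgroup in position $(i,i+1)$. Then $wu(t)w^{-1}\in U$ and $\theta(wu(t)w^{-1})=ct$, where $c=a_i/a_{i+1}$ if $w(i+1)=w(i)+1$, and $c=0$ otherwise. Computing $ewu(t)e$ in two ways gives $ewe=\psi((c-1)t)\,ewe$. If $c\neq1$, integration over $t$ and (E3) give $q\,ewe=0$, so $ewe=0$.

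In the remaining case, every ascent of $w$ has $w(i+1)=w(i)+1$ and $a_i=a_{i+1}$. So $w$ maps its maximal ascending runs onto intervals, in decreasing order. In other words, $w$ is block antidiagonal with scalar blocks, and then $\iota(w)=w$.

\emph{Step 3.} By \eqref{eq:corner}, Step 2 and \eqref{eq:average},
\[
h_me=\Bigl(\int_{\GL_m}eaea^{-1}e\,da\Bigr)^2\equiv H_m^2\,e .
\]
As $h_m$ is invariant, $(h_m-H_m^2)\,geg^{-1}\equiv0$ for every $g$. Integrating over $Q_m$ and using \eqref{eq:average} gives $h_m\equiv H_m^2$.
\end{proof}

\section{Hecke algebras}\label{sec:hecke}

In this section $\mu=(m_1,\dots,m_r)$ is a composition of $n$ with exactly $r$ parts, and $z$ is an arbitrary element of level $\leq r$. Our goal is to compute the action of $\cC_\Gamma$ on $e_\mu z$. None of the coefficients that appear will depend on $z$.

\subsection{The Levi subgroup}

We have $M_\mu=\prod_i\GL_{m_i}$, and a superscript $(i)$ places an element in the $i$-th factor. The algebra $\cE(M_\mu)$ commutes with $e_\mu$. For any $y\in\cE(G)$, the element $e_\mu yz$ is cuspidal for every factor, because $e^{(i)}_{(j,m_i-j)}e_\mu=e_\nu$ for a composition $\nu$ with $r+1$ parts. Writing $h^{(i)}$ for $h_{m_i}^{(i)}$, Proposition \ref{prop:cusp} gives
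\begin{equation}\label{eq:levi}
h^{(i)}e_\mu yz=H_{m_i}^2\,e_\mu yz .
\end{equation}

For $i\neq j$ with $m_i=m_j$, let $s_{ij}$ be the automorphism of $M_\mu$ that exchanges the two factors, and put
\[
\Omega_{ij}=\Omega_{ji}=\int_{\GL_{m_i}}g^{(i)}(g^{-1})^{(j)}\,dg .
\]
Let $\cB_\mu\subseteq\cK(M_\mu)$ be the $\Lambda$-algebra generated by the $\Omega_{ij}$, the $h^{(i)}$ and the scalar matrices $t^{(i)}$ with $t\in\Gamma$.

\begin{lem}\label{lem:omega}
We have $\Omega_{ij}x=s_{ij}(x)\Omega_{ij}$ for all $x\in\cE(M_\mu)$, so $\Omega_{ij}^2$ is central. Moreover $\Omega_{ij}^3=h^{(i)}\Omega_{ij}$. If $m_i=1$, then $\Omega_{ij}$ is central and $\Omega_{ij}^2=(q-1)\Omega_{ij}$.
\end{lem}

\begin{proof}
For a point $x=(x_1,\dots,x_r)$, the first identity is the substitution $g\mapsto x_jgx_i^{-1}$. Next, $\Omega_{ij}^3$ is the integral of $(abc)^{(i)}(a^{-1}b^{-1}c^{-1})^{(j)}$. In terms of $g=cba$, the integrand is $(abga^{-1}b^{-1})^{(i)}(g^{-1})^{(j)}$, and Lemma \ref{lem:slide} applies. If $m_i=1$, then $\Omega_{ij}$ is the class of a central subgroup isomorphic to $\GL_1$.
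\end{proof}

\begin{lem}\label{lem:words}
Let $W_1,\dots,W_r$ be words in some variables, where the variables occurring in $W_i$ range over $\GL_{m_i}$. Suppose that, in total, each variable occurs exactly once with exponent $1$ and once with exponent $-1$. Then the integral of $(W_1,\dots,W_r)\in M_\mu$ over all the variables lies in $\cB_\mu$.
\end{lem}

\begin{proof}
We use induction on the number of variables. Suppose first that $W_i=AxB$ and $W_j=Cx^{-1}D$ with $i\neq j$. Integration over $x$ turns these two factors into
\[
A^{(i)}C^{(j)}\,\Omega_{ij}\,B^{(i)}D^{(j)}=\Omega_{ij}\,(CB)^{(i)}(AD)^{(j)} ,
\]
and the induction hypothesis applies.

Otherwise each variable stays within one word. Choose a variable whose two occurrences are as close as possible. If they are adjacent, they cancel, and the integral acquires a factor $[\GL_{m_i}]\in\Lambda$. If not, some other variable occurs exactly once between them. After renaming and inverting variables, $W_i=AxByCx^{-1}Dy^{-1}E$. By Lemma \ref{lem:slide}, integration over $x,y$ replaces this with $h_{m_i}\,ADCBE$.
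\end{proof}

A product of elements $\Omega_{ij}$ defines an equivalence relation on $\{1,\dots,r\}$, generated by the pairs $\{i,j\}$ that occur in it. We call an index \emph{minimal} if it is the least element of its class.

\begin{defn}
A \emph{standard monomial} is a product $t\,X_2X_3\cdots X_r$ of the following form.
\begin{itemize}
\item If $m_j\geq2$, then $X_j$ is $1$, or $\Omega_{ij}$ with $i<j$, or $\Omega_{ij}^2$ with $i<j$ minimal.
\item If $m_j=1$, then $X_j$ is $1$, or $\Omega_{ij}$ with $i<j$ minimal.
\item $t=\prod_it_i^{(i)}$, where $i$ runs over the minimal indices and $t_i\in\Gamma$.
\end{itemize}
\end{defn}

\begin{lem}\label{lem:span}
Modulo the ideal generated by the $h^{(i)}-H_{m_i}^2$, the standard monomials span $\cB_\mu$ over $\Lambda$.
\end{lem}

\begin{proof}
Consider first a product of elements $\Omega_{ij}$, and use induction on $r$. For indices $a,b,i,j<r$ with $i\neq j$, Lemma \ref{lem:omega} gives
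\[
\Omega_{ir}\Omega_{ab}=\Omega_{ab}\,s_{ab}(\Omega_{ir}),\qquad \Omega_{ir}\Omega_{jr}=\Omega_{ij}\Omega_{ir}.
\]
So the product can be written as $Y\Omega_{ir}^d$, where $Y$ does not involve $r$. Up to a scalar we may assume that $Y$ is standard, that $d\leq2$, and that $d\leq1$ if $m_r=1$.

If $c$ is central in $\cE(M_\mu)$ and a product $Y$ contains the factor $\Omega_{ab}$, then $Yc=Ys_{ab}(c)$. Applied to $c=\Omega_{ir}^2$, or to $c=\Omega_{ir}$ when $m_r=1$, this allows us to take $i$ minimal. The same observation moves all scalar matrices to minimal indices.
\end{proof}

\begin{lem}\label{lem:indep}
Fix finitely many distinct standard monomials. For large $\FF$, no non-trivial $\CC$-linear combination of them acts by zero on all cuspidal representations of $M_\mu(\FF)$.
\end{lem}

\begin{proof}
Let $\sigma=\sigma_1\otimes\dots\otimes\sigma_r$ be cuspidal, with isomorphic factors identified. By the Schur orthogonality relations, $\Omega_{ij}$ acts by zero if $\sigma_i\neq\sigma_j$. If $\sigma_i=\sigma_j$, it acts by $H_{m_i}(|\FF|)$ times the exchange of the two tensor factors.

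Attach to a standard monomial its equivalence relation $p$, its scalars $(t_i)$, and the permutation $\rho$ of $\{i:m_i\geq2\}$ obtained by replacing each $\Omega_{ij}$ with a transposition. These data determine $X_r,X_{r-1},\dots,X_2$ successively. The monomial acts on $\sigma$ by zero unless $i\mapsto\sigma_i$ is constant on the classes of $p$. In that case it acts by $\kappa\prod_i\omega_i(t_i)\cdot\rho$, where $\omega_i$ is the central character of $\sigma_i$, and $\kappa\neq0$ does not depend on $\sigma$.

Suppose that there is a non-trivial relation, and let $p$ be a finest equivalence relation occurring in it. Choose pairwise distinct characters $\omega_i$ of $\FF^*$, one for each class of $p$. For large $\FF$, each of them is the central character of a cuspidal representation of $\GL_m(\FF)$, for any $m\leq n$. Indeed, for $m\geq2$ it has at least $|\FF|^{m-1}$ extensions to the degree $m$ field, and only $O(|\FF|^{m/2-1})$ of these have a short Galois orbit. On the resulting $\sigma$, only the monomials with equivalence relation $p$ survive. Distinct permutations $\rho$ act by linearly independent operators, since $\dim\sigma_i\geq r$ whenever $m_i\geq2$.

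We obtain a non-trivial relation $\sum_tc_t\prod_i\omega_i(t_i)=0$, valid for all tuples of pairwise distinct characters. Its number $d$ of terms is bounded independently of $\FF$. By the uncertainty principle for finite abelian groups, a non-zero combination of $d$ characters is non-zero on at least a fraction $1/d$ of the group. But the tuples $(\omega_i)$ with a repetition form a fraction at most $\binom r2/(|\FF|-1)$ of all tuples. This is a contradiction for large $\FF$.
\end{proof}

\subsection{Intertwining elements}

For $w\in\fS_r$, let $w\mu$ be the composition with $m_i$ in position $w(i)$. Let $\dot w$ be the permutation matrix that sends the $i$-th block of $\mu$, in order, to the $w(i)$-th block of $w\mu$. Put
\[
T_w=e_{w\mu}\,\dot w\,e_\mu .
\]
The source $\mu$ will be clear from the context. For $x\in\cE(M_\mu)$ we have $T_wx=w(x)T_w$, where $w(x)=\dot wx\dot w^{-1}$. Moreover $w(\cB_\mu)=\cB_{w\mu}$.

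\begin{lem}\label{lem:mackey}
Let $\nu$ be any composition of $n$. For each double coset in $P_\nu\backslash G/P_\mu$, one of the following holds.
\begin{enumerate}
\item $e_\nu\,g\,e_\mu z=0$ for every $K$-point $g$ of the double coset.
\item The double coset contains some $\dot w$ such that $w\mu$ refines $\nu$, $e_\nu\dot we_\mu=T_w$ and $e_\mu\dot w^{-1}e_\nu=T_{w^{-1}}$.
\end{enumerate}
\end{lem}

\begin{proof}
By the Bruhat decomposition, the $K$-points of the double coset are $P_\nu(K)vP_\mu(K)$ for a permutation matrix $v$. Put $J=v^{-1}(\nu)$. By \eqref{eq:tits}, $e_\nu ve_\mu=v\,e_{J\mu}\,e_\mu$. If $J\mu$ has more than $r$ blocks, then $z$ kills this element, and (1) follows.

Otherwise every block of $\mu$ lies in a block of $J$, and $J\mu$ is the reordering of the blocks of $\mu$ by some $w\in\fS_r$. Then $\dot w(J)=\nu$, so $v\in M_\nu\dot w$, and $e_\nu\dot we_\mu=\dot w\,e_{J\mu}\,e_\mu=T_w$. The last identity follows by applying the anti-automorphism $g\mapsto g^{-1}$.
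\end{proof}

\begin{lem}\label{lem:hecke}
Let $s=(i,i+1)$, $a=m_i$ and $b=m_{i+1}$. If $sw$ is longer than $w$, then $T_sT_w=T_{sw}$. Moreover, with source $\mu$,
\[
T_sT_s\,z=
\begin{cases}
q^{-ab}\,e_\mu z&\text{if }a\neq b,\\[2pt]
q^{-ab}\bigl(e_\mu+(-1)^{(i)}\,\Omega_{i,i+1}T_s\bigr)z&\text{if }a=b,
\end{cases}
\]
where $(-1)^{(i)}$ is the scalar matrix $-1$ in the $i$-th factor.
\end{lem}

\begin{proof}
We have $T_sT_w=\dot s\dot w\,e_{J'}e_Je_\mu$, where $J$ and $J'$ are the reorderings of the blocks of $\mu$ by $w$ and $sw$. The only pair of blocks ordered differently by $J$ and $J'$ is ordered in the same way by $J$ and $\mu$. So $N_J=(N_J\cap N_{J'})(N_J\cap N_\mu)$, and the factor $e_J$ is absorbed by its neighbours.

For the second claim, we display only the blocks $i$ and $i+1$. Then
\[
T_sT_s=q^{-ab}\int_{\mathrm{Mat}_{b\times a}}e_\mu\begin{pmatrix}1&0\\X&1\end{pmatrix}e_\mu\,dX .
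\]
If $X$ has rank $d$, the double coset of this matrix cuts the two blocks into pieces of sizes $a-d$, $d$, $d$, $b-d$. By the proof of Lemma \ref{lem:mackey}, $z$ kills the integrand unless $d=0$ or $d=a=b$. For invertible $X$,
\[
\begin{pmatrix}1&0\\X&1\end{pmatrix}=\begin{pmatrix}1&X^{-1}\\0&1\end{pmatrix}\begin{pmatrix}-X^{-1}&0\\0&X\end{pmatrix}\dot s\begin{pmatrix}1&X^{-1}\\0&1\end{pmatrix}.
\]
The outer factors are absorbed by $e_\mu$, and the diagonal factor integrates to $(-1)^{(i)}\Omega_{i,i+1}$.
\end{proof}

A \emph{standard expression} is a formal $\Lambda$-linear combination of products $\beta\,T_w$, where $\beta$ is a standard monomial and $w\mu=\mu$. Lemmas \ref{lem:span} and \ref{lem:hecke}, together with \eqref{eq:levi}, have the following consequence.

\begin{cor}\label{cor:reduce}
Let $y$ be a product of elements $T_w$ and of elements of the algebras $\cB_{w\mu}$, with matching sources and targets, which begins and ends at $\mu$. Then there is a standard expression $\Phi$, independent of $z$, such that $y\,e_\mu z=\Phi z$.
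\end{cor}

\subsection{The tubes}

Let $\nu$ be a composition, and let $t\in M_\nu(k)$ act on the $i$-th block by a scalar $t_i\in\Gamma$. The element $te_\nu$ commutes with $P_\nu$. Using piecewise sections of $G\to P_\nu\backslash G$, we can therefore define the invariant element
\[
R_\nu(t)=\int_{P_\nu\backslash G}g^{-1}\,te_\nu\,g\;dg .
\]

\begin{lem}\label{lem:hall}
The elements $R_\nu(t)$ have the same $\Lambda$-span as the elements $c_C$, where $C$ has eigenvalues in $\Gamma$.
\end{lem}

\begin{proof}
The fibre of $q^{\dim N_\nu}R_\nu(t)$ over $x\in G(K)$ is the variety of $x$-stable flags of type $\nu$ such that $x$ acts by $t_i$ on the $i$-th quotient. If it is non-empty, $x$ has a Jordan form over $K$ with eigenvalues in $\Gamma$.

The first step of such a flag is a subspace $W\subseteq\ker(x-t_1)$. The Jordan type of $x$ on the quotient by $W$ depends only on the dimensions of the spaces $W\cap\operatorname{im}(x-t_1)^j$. It is thus constant on the Schubert cells of a Grassmannian. By induction, the class of the fibre is a polynomial in $q$ that depends only on the Jordan type of $x$. By (E2), $R_\nu(t)$ is a $\Lambda$-combination of the $c_C$.

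Conversely, let $x\in C$. Choose $(\nu,t)$ by listing, for one eigenvalue $\alpha$ after another, the non-zero dimensions of the quotients $\ker(x-\alpha)^j/\ker(x-\alpha)^{j-1}$. The fibre over $x$ is then a point. If the fibre over $x'$ is non-empty, then $x'$ has the same characteristic polynomial as $x$, and $\dim\ker(x'-\alpha)^j\geq\dim\ker(x-\alpha)^j$ for all $\alpha$ and $j$. So the transition matrix is unitriangular.
\end{proof}

\begin{prop}\label{prop:standard}
For every $x\in\cC_\Gamma$ there is a standard expression $\Phi_\mu(x)$ such that
\[
x\,e_\mu z=\Phi_\mu(x)\,z\qquad\text{for all $z$ of level $\leq r$.}
\]
\end{prop}

\begin{proof}
By Corollary \ref{cor:reduce}, the elements $x$ with this property form a $\Lambda$-subalgebra. By Lemma \ref{lem:hall}, it is enough to treat $R_\nu(t)$ and $h$.

\emph{The tube with a marked point.} We have
\[
R_\nu(t)\,e_\mu z=\int_{P_\nu\backslash G}(e_\mu g^{-1}e_\nu)\,t\,(e_\nu ge_\mu)\,z\;dg .
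\]
Only the double cosets of Lemma \ref{lem:mackey}(2) contribute. For these, $\dot wM_\mu\dot w^{-1}\subseteq M_\nu$. So $P_\nu\backslash P_\nu\dot wP_\mu$ is an affine space whose points have representatives in $\dot wN_\mu$. On it the integrand has the constant value $T_{w^{-1}}\,t\,T_w\,z$, with $t\in\cB_{w\mu}$. Now apply Corollary \ref{cor:reduce}.

\emph{The genus tube.} Use \eqref{eq:corner} with $e=e_\mu$ and multiply by $z$. By Lemma \ref{lem:mackey}, we may restrict $a$ and $b$ to double cosets $P_\mu\dot wP_\mu$ and $P_\mu\dot w'P_\mu$ with $w\mu=w'\mu=\mu$. The map
\[
N_\mu\times M_\mu\times N_\mu\to P_\mu\dot wP_\mu,\qquad(u,l,u')\mapsto a=ul\dot wu',
\]
is surjective on $K$-points, and its fibres are affine spaces of constant dimension. In these coordinates $e_\mu ae_\mu=lT_w$ and $e_\mu a^{-1}e_\mu=T_{w^{-1}}l^{-1}$. The same holds for $b$. Up to a power of $q$, the contribution of the pair $(w,w')$ is therefore
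\[
\Bigl(\iint_{M_\mu^2}l\cdot w(l')\cdot(ww'w^{-1})(l^{-1})\cdot(ww'w^{-1}w'^{-1})(l'^{-1})\Bigr)\,T_wT_{w'}T_{w^{-1}}T_{w'^{-1}}\,z .
\]
Each component of $l$ and of $l'$ occurs in the integrand once with each exponent $\pm1$. By Lemma \ref{lem:words} the integral lies in $\cB_\mu$, and Corollary \ref{cor:reduce} applies again.
\end{proof}

\begin{rmk}\label{rmk:mellit}
If $C$ has $n$ distinct eigenvalues in $k$, then $c_C=q^{\binom n2}R_{(1,\dots,1)}(t)$. This element kills everything of level $\leq n-1$. So a regular semisimple marked point, as in \cite{Mellit,Su,deAmorin}, leaves only the case $r=n$. There the Levi subgroup is a torus and Proposition \ref{prop:cusp} is not needed.
\end{rmk}

\section{The TQFT for $\GL_n$-representation varieties}\label{sec:main}

\subsection{The spectrum of the genus tube}

For $1\leq r\leq n$, put
\[
p_r(X)=\prod_{\ell(\tau)=r}\bigl(X-H_\tau^2\bigr).
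\]
For $0\leq r\leq n$, put $z_r=\prod_{s>r}p_s(h)$.

\begin{prop}\label{prop:descent}
Let $1\leq r\leq n$.
\begin{enumerate}
\item The element $z_r$ has level $\leq r$.
\item Let $x\in\cC_\Gamma$. Suppose that, for large $\FF$, the element $x_\FF$ acts by zero on all irreducible representations of level $r$. If $z$ has level $\leq r$, then $xz$ has level $\leq r-1$.
\end{enumerate}
\end{prop}

\begin{proof}
Statement (1) is trivial for $r=n$. By Section \ref{sec:count}, the element $x=p_r(h)$ satisfies the hypothesis of (2). So (1) and (2) for $r$ imply (1) for $r-1$. It remains to deduce (2) from (1), for the same $r$.

Let $\mu$ have $r$ parts. Write $\Phi=\Phi_\mu(x)=\sum_w\beta_wT_w$, where each $\beta_w$ is a $\Lambda$-combination of standard monomials. We shall show that all the coefficients are zero.

By (1) and Proposition \ref{prop:standard}, $xe_\mu z_r=\Phi z_r$. By (E1) this holds in $\cK(G)$, so we can count points. For large $\FF$, the element $(z_r)_\FF$ acts by a non-zero scalar on each irreducible representation of level $r$, by \eqref{eq:distinct}. Hence $\Phi_\FF$ kills all of them. In particular, for every cuspidal representation $\sigma$ of $M_\mu(\FF)$, it kills the induced representation
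\[
\CC[G(\FF)]\otimes_{\CC[P_\mu(\FF)]}\sigma=\bigoplus_{gP_\mu(\FF)}g\otimes\sigma .
\]

For $v\in\sigma$ we have $\beta_wT_w(1\otimes v)=e_\mu\dot w\otimes w^{-1}(\beta_w)v$. This vector is supported on $P_\mu\dot wP_\mu$, and these double cosets are distinct for distinct $w$. Its component at $\dot wP_\mu$ is a positive multiple of $\dot w\otimes w^{-1}(\beta_w)v$, because $\dot w^{-1}N_\mu\dot w\cap P_\mu\subseteq N_\mu$ acts trivially on $\sigma$. So $w^{-1}(\beta_w)$ kills every cuspidal $\sigma$, and therefore so does $\beta_w$.

By Lemma \ref{lem:indep}, the coefficients of $\beta_w$ vanish at $q=|\FF|$. They are Laurent polynomials and $|\FF|$ takes infinitely many values, so they are zero. Proposition \ref{prop:standard} now gives $e_\mu xz=0$ for every $z$ of level $\leq r$ and every $\mu$ with $r$ parts. This is (2).
\end{proof}

\begin{thm}\label{thm:main}
For every field $k$ and every $n\geq1$, we have $\prod_\tau(h-H_\tau^2)=0$ in $\cK(\GL_n)$, where $\tau$ runs over the types of size $n$.
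\end{thm}

\begin{proof}
The product is $p_1(h)z_1$. By Proposition \ref{prop:descent} it has level $\leq0$, so it vanishes in $\cE(G)$. By (E1) it vanishes in $\cK(G)$.
\end{proof}

\subsection{Lifting identities from finite fields}

By \eqref{eq:distinct}, the polynomials $p_1,\dots,p_n$ are pairwise coprime in $\QQ(q)[X]$. Hence the ideal of $\Lambda[X]$ generated by the $n$ products $\prod_{s\neq r}p_s$ contains a non-zero element $\Delta_n\in\ZZ[q]$.

\begin{thm}\label{thm:lift}
Let $x\in\cC_\Gamma$, and suppose that $x_\FF=0$ for large $\FF$. Then $x^n=0$ and $\Delta_nx=0$ in $\cK(G)$.
\end{thm}

\begin{proof}
By Proposition \ref{prop:descent}(2), multiplication by $x$ lowers every level by one. So $x^n$ has level $\leq0$. Next, $xz_r$ has level $\leq r-1$. Multiplying it successively by $p_{r-1}(h),\dots,p_1(h)$ gives an element of level $\leq0$. Thus $x\prod_{s\neq r}p_s(h)=0$ for each $r$, and $\Delta_nx=0$.
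\end{proof}

\begin{cor}\label{cor:main}
Let $k$ be any field and $G=\GL_n$.
\begin{enumerate}
\item On the whole state space $\cK(G)$,
\[
Z(L)\circ\prod_\tau\bigl(Z(L)-[G]H_\tau^2\bigr)=0 .
\]
The operator $Z(L)$ is diagonalizable on $\QQ(q)\otimes_\Lambda\cK(G)$, and its non-zero eigenvalues are exactly the $[G]H_\tau^2$.
\item Let $f:Y\to G$ be any morphism of varieties. The classes in $\cK(\mathrm{pt})$ of the varieties
\[
\bigl\{(y,A_1,B_1,\dots,A_g,B_g)\in Y\times G^{2g}\ :\ f(y)\,[A_1,B_1]\cdots[A_g,B_g]=1\bigr\}
\]
satisfy the linear recurrence in $g$ with characteristic polynomial $\prod_\tau(X-H_\tau^2)$.
\item If the elements $q^i-1$ are inverted, then $h$ is a unit. In that localization, two varieties over $G$ that have the same class after adding handles already have the same class.
\item The commutator map $\bar h$ of $\PGL_n$ satisfies $\prod_\tau\bigl((q-1)^2\bar h-H_\tau^2\bigr)=0$.
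\item The cross-cap element $\gamma=\int_Ga^2\,da$ satisfies $\gamma\prod_\tau(\gamma^2-H_\tau^2)=0$.
\end{enumerate}
\end{cor}

\begin{proof}
(1) The identity follows from Theorem \ref{thm:main} and Section \ref{sec:tqft}. The product of the distinct factors $h-H_\tau^2$ vanishes over finite fields, so it vanishes over $\QQ(q)$ by Theorem \ref{thm:lift}. No factor can be omitted, because every type occurs for large $\FF$. Finally, $\Av/[G]$ is a projector that fixes $1$ and commutes with multiplication by $h$.

(2) These classes are $\varepsilon([Y,f]\,h^g)$, where $[Y,f]$ now denotes the class of $f$ in $\cK(G)$.

(3) Up to sign, the constant term $\prod_\tau H_\tau^2$ is a product of factors $q$ and $q^i-1$.

(4) Push-forward along $\GL_n\to\PGL_n$ is a homomorphism of convolution algebras. This map is a Zariski locally trivial $\GL_1$-torsor, so $h$ is sent to $(q-1)^2\bar h$.

(5) By Dyck's theorem, an automorphism of the free group on $a,b,c$ takes $a^2b^2c^2$ to $[a,b]c^2$. Hence $\gamma^3=h\gamma$, and $\gamma\,P(\gamma^2)=\gamma\,P(h)$ for every polynomial $P$.
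\end{proof}

\subsection{The core submodule}

From now on $\Gamma$ is finite. The case $\Gamma=\{\pm1\}$ covers the analogues in rank $n$ of all the marked points considered in \cite{GP}.

\begin{thm}\label{thm:core}
If $\Gamma$ is finite, then $\cC_\Gamma$ is a finitely generated $\Lambda$-module. For any collection of conjugacy classes with eigenvalues in $\Gamma$, the core submodule is finitely generated over $\cK(\mathrm{pt})$.
\end{thm}

\begin{proof}
For each $\mu$, the standard expressions form a $\Lambda$-module of finite rank. Let $x\in\cC_\Gamma$. Since $\Lambda$ is noetherian, there is an $N$ such that the tuple $(\Phi_\mu(x^N))_\mu$ is a $\Lambda$-combination of the tuples $(\Phi_\mu(x^j))_\mu$ with $j<N$. This gives a monic $P\in\Lambda[X]$ such that multiplication by $P(x)$ lowers every level by one. Hence $P(x)^n=0$, and $x$ is integral over $\Lambda$. Both $\cC_\Gamma$ and the core submodule are thus commutative algebras generated by finitely many integral elements.
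\end{proof}

\begin{rmk}
The finiteness hypothesis of \cite{GHV} is formulated for stacks over $[G/G]$. Suppose that one imposes the usual relation that a $\GL_m$-torsor has class $[\GL_m]$ times that of its base. Then pull-back along $G\to[G/G]$ is injective, since following it by push-forward gives multiplication by the unit $[G]$. So Theorems \ref{thm:main} and \ref{thm:core} also hold in that version of the TQFT.
\end{rmk}

\subsection{A monoidal TQFT}

Recall that monoidal two-dimensional TQFTs over a field correspond to commutative Frobenius algebras \cite{Kock}. Put $\cA_n=\QQ(q)\otimes_\Lambda\cC_\Gamma$.

\begin{thm}\label{thm:frob}
If $\Gamma$ is finite, then $\varepsilon(\cA_n)\subseteq\QQ(q)$, and $(\cA_n,\varepsilon)$ is a semisimple commutative Frobenius algebra over $\QQ(q)$. An identity holds in it if and only if it holds in the centre of $\QQ[G(\FF)]$ for large $\FF$.
\end{thm}

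\begin{proof}
By Theorems \ref{thm:lift} and \ref{thm:core}, $\cA_n$ has finite dimension, and $x\in\cA_n$ is zero exactly when $x_\FF=0$ for large $\FF$. The centre of $\QQ[G(\FF)]$ is reduced, so $\cA_n$ is reduced. It is thus a product of fields.

Inversion in $G$ induces an involution $x\mapsto x^*$ of $\cA_n$, and the point count of $\varepsilon(xx^*)$ is $\sum_gx_\FF(g)^2$. So $\varepsilon(xx^*)\neq0$ for $x\neq0$. It remains to prove that $\varepsilon$ takes values in $\QQ(q)$, which we do by induction on $n$.

Theorem \ref{thm:main} and the Chinese remainder theorem give orthogonal idempotents $E_1,\dots,E_n\in\QQ(q)[h]$ with sum $1$ and $p_r(h)E_r=0$. Each $E_r$ is a multiple of $z_r$, so it has level $\leq r$ after clearing denominators. Let $\Theta_r=\sum_\mu R_\mu(1)$, the sum being over the compositions with $r$ parts. Over $\FF$, this element acts by a positive scalar on each irreducible representation of level $r$. So $E_r$ kills the annihilator of $\Theta_r$ in $\cA_n$. As $\cA_n$ is a product of fields, $E_r\in\Theta_r\cA_n$.

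Let $\mu$ have $r\geq2$ parts. Put $c=\prod_iE_1^{(i)}$, where $E_1^{(i)}$ is the first idempotent of $\GL_{m_i}$. We claim that
\begin{equation}\label{eq:idem}
e_\mu E_r=e_\mu c .
\end{equation}
By \eqref{eq:levi}, $e_\mu cE_r=e_\mu E_r$. For $s<r$ we have $e_\mu E_s=0$. For $s>r$, let $J$ have $s$ blocks. Then $M_\mu\cap N_J$ is the unipotent radical of a proper parabolic subgroup of $M_\mu$, so its idempotent kills $c$. By \eqref{eq:tits}, $e_Je_\mu c=0$. The Bruhat decomposition now gives $\Theta_se_\mu c=0$, and so $E_se_\mu c=0$. Summing over $s$ proves \eqref{eq:idem}.

Let $x\in\cA_n$ and $r\geq2$, and write $xE_r=\Theta_ryE_r$ with $y\in\cA_n$. Since $\varepsilon$ is invariant under conjugation,
\[
\varepsilon(xE_r)=\sum_\mu[P_\mu\backslash G]\,\varepsilon(y\,e_\mu E_r)=\sum_\mu[P_\mu\backslash G]\,\varepsilon\bigl(\Phi_\mu(y)\,c\bigr).
\]
A term $\beta T_wc$ is supported on $P_\mu\dot wP_\mu$, so it contributes only if $w=1$. In that case its contribution is $q^{-\dim N_\mu}$ times the fibre over $1\in M_\mu$ of an element
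\[
X_2\cdots X_r\prod_iy_i^{(i)},\qquad y_i\in\cA_{m_i}.
\]
Restrict the last coordinate to the identity. According as $X_r$ is $1$, $\Omega_{ir}$ or $\Omega_{ir}^2$, this replaces $X_ry_r^{(r)}$ with $\varepsilon(y_r)$, $y_r^{(i)}$ or $[\GL_{m_r}]\,y_r^{(i)}$. Repeating the process, we reach a $\Lambda$-multiple of a product of values of $\varepsilon$ on algebras $\cA_m$ with $m<n$. By induction, $\varepsilon(xE_r)\in\QQ(q)$.

Finally, Proposition \ref{prop:standard} for $\mu=(n)$ shows that $xE_1$ is a $\QQ(q)$-combination of elements $tE_1$, with $t\in\Gamma$ a scalar matrix. For these, $\varepsilon(tE_1)=\varepsilon(t)-\sum_{r\geq2}\varepsilon(tE_r)$ lies in $\QQ(q)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AJ} F. Aicardi and J. Juyumaya, \emph{An algebra involving braids and ties}, ICTP preprint IC/2000/179.

\bibitem{deAmorin} L. de Amorin, \emph{Motivic mirror symmetry for character stacks}, arXiv:2508.12995.

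\bibitem{CLL} A. Chambert-Loir and F. Loeser, \emph{Motivic height zeta functions}, Amer. J. Math. 138 (2016); arXiv:1302.2077.

\bibitem{CL} R. Cluckers and F. Loeser, \emph{Constructible exponential functions, motivic Fourier transform and transfer principle}, Ann. of Math. 171 (2010).

\bibitem{GG} I. M. Gelfand and M. I. Graev, \emph{Construction of irreducible representations of simple algebraic groups over a finite field}, Dokl. Akad. Nauk SSSR 147 (1962).

\bibitem{Gelfand} S. I. Gelfand, \emph{Representations of the full linear group over a finite field}, Mat. Sb. 83 (1970).

\bibitem{GP} \'A. Gonz\'alez-Prieto, \emph{Motivic theory of representation varieties via Topological Quantum Field Theories}, arXiv:1810.09714.

\bibitem{GHV} \'A. Gonz\'alez-Prieto, M. Hablicsek and J. Vogel, \emph{Arithmetic-geometric correspondence of character stacks via Topological Quantum Field Theory}, arXiv:2309.15331.

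\bibitem{GLM} \'A. Gonz\'alez-Prieto, M. Logares and V. Mu\~noz, \emph{A lax monoidal Topological Quantum Field Theory for representation varieties}, arXiv:1709.05724.

\bibitem{Green} J. A. Green, \emph{The characters of the finite general linear groups}, Trans. Amer. Math. Soc. 80 (1955).

\bibitem{HV} M. Hablicsek and J. Vogel, \emph{Virtual classes of representation varieties of upper triangular matrices via Topological Quantum Field Theories}, arXiv:2008.06679.

\bibitem{HLRV} T. Hausel, E. Letellier and F. Rodriguez-Villegas, \emph{Arithmetic harmonic analysis on character and quiver varieties}, Duke Math. J. 160 (2011).

\bibitem{HRV} T. Hausel and F. Rodriguez-Villegas, \emph{Mixed Hodge polynomials of character varieties}, Invent. Math. 174 (2008).

\bibitem{Howe} R. Howe, with A. Moy, \emph{Harish-Chandra homomorphisms for $p$-adic groups}, CBMS Regional Conf. Ser. Math. 59, Amer. Math. Soc., 1985.

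\bibitem{HL} R. B. Howlett and G. I. Lehrer, \emph{Induced cuspidal representations and generalised Hecke rings}, Invent. Math. 58 (1980).

\bibitem{HK} E. Hrushovski and D. Kazhdan, \emph{Motivic Poisson summation}, arXiv:0902.0845.

\bibitem{Kock} J. Kock, \emph{Frobenius algebras and 2D topological quantum field theories}, Cambridge Univ. Press, 2004.

\bibitem{Macdonald} I. G. Macdonald, \emph{Symmetric functions and Hall polynomials}, 2nd ed., Oxford Univ. Press, 1995.

\bibitem{Mellit} A. Mellit, \emph{Cell decompositions of character varieties}, arXiv:1905.10685.

\bibitem{Su} T. Su, \emph{Cell decomposition and dual boundary complexes of character varieties}, arXiv:2307.16657.

\bibitem{Vogel} J. Vogel, \emph{Motivic Higman's conjecture}, arXiv:2301.02439.

\bibitem{Wyss} D. Wyss, \emph{Motivic classes of Nakajima quiver varieties}, arXiv:1603.03200.

\bibitem{Zelevinsky} A. V. Zelevinsky, \emph{Representations of finite classical groups: a Hopf algebra approach}, Lecture Notes in Math. 869, Springer, 1981.

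\end{thebibliography}

\end{document}
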